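\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\EE}{\mathbb E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof of the Limit Theorem for\\ Convex Least Squares under a Linear Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Wellner on the least squares estimator (LSE) of a convex density that is linear on an interval. The proof rests on one elementary inequality: in the uniform norm, the integrated LSE is a $3$-Lipschitz function of the empirical distribution function. The $n^{-1/2}$ rate, the existence and uniqueness of the limiting invelope process, and the convergence to that process all follow from it. We also show that the knots of the LSE stay apart, which gives convergence of the derivative in the Skorokhod $J_1$ topology.
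\end{abstract}

\tableofcontents

\section{Introduction}

Least squares under a convexity constraint estimates a density or a regression function without a bandwidth. The behavior of the estimator depends on the curvature of the truth. Where the true density $f_0$ has a positive second derivative, Groeneboom, Jongbloed and Wellner (2001b) found that the least squares estimator (LSE) $\hat f_n$ converges at the rate $n^{-2/5}$. The limit is described by the ``invelope'' process of Groeneboom, Jongbloed and Wellner (2001a).

Chen and Wellner (2016) treated the case where $f_0$ is linear on an interval $(a,b)$. Their main result has two parts:
\begin{itemize}
\item[1.] an integrated, time-changed Brownian bridge has a unique invelope $H$ on $[a,b]$;
\item[2.] $\sqrt n(\hat f_n-f_0,\hat f_n'-f_0')$ converges weakly to $(H^{(2)},H^{(3)})$ on compact subintervals of $(a,b)$.
\end{itemize}
They prove this for the triangular density (their Theorems 2.4 and 2.6) and state it for a general convex density (their Theorems 2.10 and 2.11). Their construction of $H$ takes eight lemmas, which use entropy bounds, Dudley's theorem, a law of the iterated logarithm and uniform H\"older estimates. Uniqueness and weak convergence then need separate arguments.

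We prove the general result from one deterministic inequality (Lemma~\ref{Lem:marshall}): if two inputs are uniformly within $\epsilon$ of each other, then their integrated convex fits are within $3\epsilon$. Taking equal inputs gives the uniqueness of $H$. Taking a Cauchy sequence of smooth inputs gives its existence, for every continuous path. Comparing the LSE with the true distribution function gives the rate, and comparing it with the limit gives the convergence.

One point needs more. Chen and Wellner infer tightness of the derivative in the Skorokhod space from a uniform bound. For monotone functions such a bound gives tightness in Skorokhod's $M_1$ topology, but not in the usual $J_1$ topology, because two jumps can merge in the limit. We obtain the $J_1$ statement by showing that the knots of $\hat f_n$ do not merge. This step, which has no counterpart in their paper, is the only purpose of our appendix.

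The closest earlier inequality is the version of Marshall's lemma due to D\"umbgen, Rufibach and Wellner (2007), which Chen and Wellner use for the rate. It covers, with constant $2$, the case where one of the two inputs is its own fit. The comparison with a parabola in our proof is taken from their Lemma 1. What we add is the choice of the interval on which to make that comparison, which allows both inputs to be arbitrary. The classical bound on the slopes of an interpolating cubic spline (de Boor, 1978) suggested that such an extension should hold. For decreasing densities, the least concave majorant is a contraction, and limit theorems were derived from the analytic properties of that operator by Beare and Fang (2017); see also Carolan and Dykstra (1999). Ghosal and Sen (2017) study the discrete convex regression estimator on linear regions by other methods.

Section~\ref{Sec:density} treats density estimation. The inequality is in Section~\ref{Sec:basic}, the rate in Section~\ref{Sec:rate} and the main theorem in Section~\ref{Sec:asym}. Section~\ref{Sec:regress} briefly applies the same tools to regression. The separation of the knots is proved in Section~\ref{Sec:appendix}.

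\section{Estimation of a density function}
\label{Sec:density}

Let $\xi_1,\ldots,\xi_n$ be independent observations from a convex density $f_0:[0,\infty)\to[0,\infty)$. Write $F_0$ and $\FF_n$ for the true and empirical distribution functions. The LSE $\hat f_n$ minimizes $\frac12\int_0^\infty f^2-\int f\,d\FF_n$ over all non-negative, continuous, integrable convex functions $f$ on $[0,\infty)$, and $\hat F_n(t)=\int_0^t\hat f_n$.

We fix an interval $(a,b)$ on which $f_0$ is positive and linear, and assume that $f_0$ is linear on no larger open subinterval of $(0,\infty)$. For the triangular density $2(1-t)_+$, this interval is $(0,1)$.

``Linear'' always means affine, and $\|\cdot\|_I$ is the supremum norm on $I$. Derivatives of convex functions are taken from the right. All bounds and pointwise limits hold equally for left derivatives.

\subsection{Basic properties}
\label{Sec:basic}

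We use the standard description of the LSE (Groeneboom, Jongbloed and Wellner, 2001b, Lemmas 2.1, 2.2 and Corollary 2.1; D\"umbgen, Rufibach and Wellner, 2007, Proposition 1). For any sample of distinct positive numbers, $\hat f_n$ exists, is unique, and is piecewise linear with finitely many knots, the last of which exceeds all observations. Let $\mathcal S_n$ consist of $0$, the knots, and all points beyond the last knot. Then $u_n(t)=\int_0^t(\hat F_n-\FF_n)$ satisfies
\begin{equation}\label{Eq:char}
u_n\ge0\ \text{ on }[0,\infty),\qquad u_n=0\ \text{ and }\ \hat F_n=\FF_n\ \text{ on }\mathcal S_n .
\end{equation}

These conditions make sense for any input. Let $X$ be bounded and measurable on $[p,q]$, and let $G$ be continuous on $[p,q]$. We call $u(t)=\int_p^t(G-X)$ the \emph{slack}, and say that \emph{$G$ fits $X$ on $[p,q]$} if
\begin{enumerate}[(F1)]
\item $G$ has a convex derivative on $(p,q)$;
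\item $u\ge0$, and $G'$ is linear on every open interval where $u>0$;
\item $u(q)=0$, $G(p)=X(p)$ and $G(q)=X(q)$.
\end{enumerate}
By (\ref{Eq:char}), $\hat F_n$ fits $\FF_n$ on $[p,q]$ whenever $p,q\in\mathcal S_n$. Also, $F_0$ fits itself, with slack zero.

\begin{lem}[Two-sample Marshall inequality]\label{Lem:marshall}
If $G_1$ fits $X_1$ and $G_2$ fits $X_2$ on $[p,q]$, then
\[
\|G_1-G_2\|_{[p,q]}\le3\|X_1-X_2\|_{[p,q]}.
\]
\end{lem}

\begin{proof}
Put $D=G_1-G_2$, $M=\|D\|_{[p,q]}$ and $\epsilon=\|X_1-X_2\|_{[p,q]}$. We may assume that $M>\epsilon$ and, after swapping the indices if necessary, that $D(x)=M$ for some $x$. By (F3), $x$ is an interior point, so $D'(x)=0$. The difference of the slacks, $w=u_1-u_2$, vanishes at $p$ and $q$ and satisfies $w'\ge D-\epsilon$ almost everywhere. In particular, $w$ is strictly increasing near $x$.

If $w(x)\ge0$, let $y$ be the first zero of $w$ to the right of $x$, and put $\phi(r)=M-D(x+r)$. On $(x,y)$ we have $u_1>u_2\ge0$, so $G_1'$ is linear there. If $w(x)<0$, let $y$ be the last zero of $w$ to the left of $x$, and put $\phi(r)=M-D(x-r)$. On $(y,x)$ we have $u_2>u_1\ge0$, so $G_2'$ is linear there.

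In both cases $\phi'$ is convex on $[0,L)$, where $L=|y-x|$, and $\phi(0)=\phi'(0)=0$. Hence $\phi'(\lambda r)\le\lambda\phi'(r)$ for $0\le\lambda\le1$. Integrating over $r$ gives $\phi(\lambda L)\le\lambda^2\phi(L)\le2M\lambda^2$. The integral of $w'$ over the interval between $x$ and $y$ equals $-|w(x)|$, so
\[
0\ge\int_0^L\{M-\phi(r)-\epsilon\}\,dr\ge L\Big(M-\frac{2M}3-\epsilon\Big).
\]
Thus $M\le3\epsilon$.
\end{proof}

The next lemma is a routine consequence of convexity.

\begin{lem}[Passing to derivatives]\label{Lem:convex}
\begin{enumerate}[(i)]
\item For each compact interval $I\subset(a,b)$ there are a compact interval $I'\subset(a,b)$ and a constant $C$ such that $\|G'\|_I+\|G''\|_I\le C\|G\|_{I'}$ for all $G$ with a convex derivative on $(a,b)$.
\item If such functions $G_k$ converge to $G$ locally uniformly on $(a,b)$, then $G$ has a convex derivative, $G_k'\to G'$ locally uniformly, and $G_k''(t)\to G''(t)$ wherever $G'$ is differentiable.
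\end{enumerate}
\end{lem}

\begin{proof}
Let $I'$ be the closed $3r$-neighborhood of $I$, with $r$ small. By the mean value theorem, each interval of length $r$ in $I'$ contains a point where $|G'|\le2\|G\|_{I'}/r$. Choose two such points, at least $r$ apart, on each side of $I$. Between the two pairs, convexity traps $G''$ between the slopes of the two chords, so $|G''|\le4\|G\|_{I'}/r^2$ there. This proves (i).

By (i) and the Arzel\`a--Ascoli theorem, every subsequence of $(G_k')$ has a further subsequence that converges locally uniformly. Its limit is convex and must be the derivative of $G$. The last claim holds for any convergent sequence of convex functions, since one-sided derivatives lie between difference quotients.
\end{proof}

\subsection{Rate of convergence}
\label{Sec:rate}

Write $X_n=\sqrt n(\FF_n-F_0)$ and $G_n=\sqrt n(\hat F_n-F_0)$. Lemma~\ref{Lem:marshall}, applied on $[0,T]$ for all large $T$, gives
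\begin{equation}\label{Eq:marshall}
\|G_n\|_{[0,\infty)}\le3\|X_n\|_{[0,\infty)}=O_p(1).
\end{equation}
Since $f_0$ is linear on $(a,b)$, the function $G_n'=\sqrt n(\hat f_n-f_0)$ is convex there. Lemma~\ref{Lem:convex}(i) therefore yields the following.

\begin{thm}[Uniform rate of convergence]\label{Thm:rate}
For every compact interval $I\subset(a,b)$,
\[
\|\hat f_n-f_0\|_I+\|\hat f_n'-f_0'\|_I=O_p(n^{-1/2}).
\]
\end{thm}

\subsection{Asymptotic distribution}
\label{Sec:asym}

The invelope can be constructed for every continuous path.

\begin{thm}[Characterization of the limit process]\label{Thm:limit}
Let $X$ be continuous on $[a,b]$, and let $Y$ be a primitive of $X$. Exactly one continuously differentiable function $H$ on $[a,b]$ has the following properties:
\begin{enumerate}[(1)]
\item $H\ge Y$ on $[a,b]$;
\item $H^{(2)}$ exists and is convex on $(a,b)$;
\item $H(a)=Y(a)$ and $H'(a)=X(a)$;
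\item $H(b)=Y(b)$ and $H'(b)=X(b)$;
\item $\int_{(a,b)}(H-Y)\,dH^{(3)}=0$.
\end{enumerate}
The map $X\mapsto H'$ is $3$-Lipschitz in the uniform norm, and hence measurable.
\end{thm}

\begin{proof}
Given (1) and (2), condition (5) says that $H^{(2)}$ is linear on every open interval where $H>Y$. So (1)--(5) hold exactly when $H(a)=Y(a)$ and $H'$ fits $X$ on $[a,b]$, in which case the slack is $H-Y$. Uniqueness and the Lipschitz bound are thus Lemma~\ref{Lem:marshall}. It remains to find a fit.

For a polynomial $X$ we solve a classical obstacle problem. Let $\mathcal U$ be the set of non-negative $u$ in the Sobolev space $W^{2,2}(a,b)$ with $u=u'=0$ at $a$ and $b$. The set $\{u'':u\in\mathcal U\}$ is closed and convex in $L^2$, so some $u\in\mathcal U$ minimizes $\int_a^b(X'+u'')^2$. Put $G=X+u'$. If $\varphi\in C_c^\infty(a,b)$ is non-negative or is supported in $\{u>0\}$, then $u+\lambda\varphi\in\mathcal U$ for small $\lambda>0$, and so $\int G'\varphi''\ge0$. Hence the second distributional derivative of $G'$ is a non-negative measure that vanishes on $\{u>0\}$. This gives (F1) and (F2), and (F3) holds by construction.

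For general $X$, take polynomials $P_k\to X$ uniformly. By Lemma~\ref{Lem:marshall} their fits $Q_k$ form a Cauchy sequence. Let $G$ be its uniform limit. The slacks converge uniformly to $u=\int_a^\cdot(G-X)$, so $u\ge0$ and (F3) holds. Lemma~\ref{Lem:convex}(ii) gives (F1). If $u>0$ on a compact interval, then $Q_k'$ is linear there for large $k$, and hence so is $G'$.
\end{proof}

We can now state the main theorem. Here $\UU$ is a standard Brownian bridge, $\mathcal C$ carries the uniform norm, and $\mathcal D$ is the Skorokhod space with the $J_1$ topology.

\begin{thm}[Asymptotic distribution]\label{Thm:main}
Let $H$ be given by Theorem~\ref{Thm:limit} with $X=\UU\circ F_0$ and $Y(t)=\int_0^tX$. For every $0<\delta<(b-a)/2$,
\[
\sqrt n\begin{pmatrix}\hat f_n-f_0\\ \hat f_n'-f_0'\end{pmatrix}
\Rightarrow\begin{pmatrix}H^{(2)}\\H^{(3)}\end{pmatrix}
\quad\text{in }\ \mathcal C[a+\delta,b-\delta]\times\mathcal D[a+\delta,b-\delta].
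\]
The same convergence in distribution holds in $\RR^2$ at each fixed $x_0\in(a,b)$.
\end{thm}

The core of the proof is the following deterministic statement.

\begin{lem}[Localization]\label{Lem:local}
Let $F$ be continuous on an interval $I\supseteq[a,b]$, with a convex derivative in the interior of $I$ that is linear on $(a,b)$. Suppose that $\sqrt n(\Phi_n-F)$ converges uniformly on $I$ to a continuous function $X$. Suppose also that $\hat\Phi_n$ fits $\Phi_n$ on $[a_n,b_n]\subseteq I$, where $a_n\to a$ and $b_n\to b$. Then $\sqrt n(\hat\Phi_n-F)$ converges locally uniformly on $(a,b)$ to the function $G$ that fits $X$ on $[a,b]$.
\end{lem}

\begin{proof}
We first modify $G$ and its slack $u$ near $a$ and $b$ so that they extend to $\RR$. For small $r>0$, let $G^r$ agree with $G$ on $[a+r,b-r]$, and continue its derivative beyond each endpoint along a supporting line of $G'$. Let $u^r=\chi u$, where $\chi:\RR\to[0,1]$ is smooth, equals $1$ on $[a+2r,b-2r]$, vanishes off $(a+r,b-r)$, and has $|\chi'|\le2/r$. Put $X^r=G^r-(u^r)'$, a continuous function on $\RR$.

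The function $G'$ is integrable, being bounded below with a bounded primitive. On $(a,b)$, the function $(G^r)'$ lies between $G'$ and a fixed supporting line at the midpoint. So $\|G^r-G\|_{[a,b]}\to0$ as $r\to0$, by dominated convergence. Next, $u'=G-X$ is continuous and $u=u'=0$ at $a$ and $b$, so
\[
\|(u^r)'-u'\|_{[a,b]}\le5\|u'\|_{[a,a+2r]\cup[b-2r,b]}\to0 .
\]
Consequently $\|X^r-X\|_{[a,b]}\to0$.

Now fix $r$ and take $n$ so large that $[a_n,b_n]\supseteq[a+r,b-r]$. Then $F+n^{-1/2}G^r$ fits $F+n^{-1/2}X^r$ on $[a_n,b_n]$, with slack $n^{-1/2}u^r$. Indeed, $F'$ and $(G^r)'$ are both convex, and both are linear where $u^r>0$. Lemma~\ref{Lem:marshall} gives
\[
\big\|\sqrt n(\hat\Phi_n-F)-G^r\big\|_{[a_n,b_n]}\le3\big\|\sqrt n(\Phi_n-F)-X^r\big\|_{[a_n,b_n]}\longrightarrow3\|X-X^r\|_{[a,b]}
\]
as $n\to\infty$. Letting $r\to0$ finishes the proof.
\end{proof}

For the derivative we need to know that a fixed point is not a knot of the limit. As in Chen and Wellner (2016), the relevant property of $Y$ is the absence of parabolic tangents. Write $A_X(t,s)=\int_0^s\{X(t+v)-X(t)\}\,dv$. If $G(t)=X(t)$ and $\int_t^{t+s}(G-X)\ge0$, then
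\begin{equation}\label{Eq:touch}
A_X(t,s)\le A_G(t,s)\le\tfrac12s^2\|G'\|_{[t,t+s]}.
\end{equation}

\begin{lem}[No contact at a fixed point]\label{Lem:fixed}
Let $X=\UU\circ F_0$ and fix $t\in(a,b)$. Almost surely, $\limsup_{s\downarrow0}s^{-2}A_X(t,s)=\infty$, and $H^{(2)}$ is linear near $t$.
\end{lem}

\begin{proof}
We can write $X(t+v)-X(t)=B(F_0(t+v)-F_0(t))+O(v)$, with $B$ a Brownian motion. Hence $A_X(t,s)=s^{3/2}Z_s+O(s^2)$, where $Z_s=s^{-3/2}\int_0^sB(F_0(t+v)-F_0(t))\,dv$ is centered normal with variance tending to $f_0(t)/3>0$. The event that $Z_{1/k}>1$ for infinitely many $k$ therefore has positive probability. By Blumenthal's zero--one law it has probability one, which proves the first claim.

If $H(t)=Y(t)$, then $H'(t)=X(t)$ because $H\ge Y$, and (\ref{Eq:touch}) with $G=H'$ contradicts the first claim. So $H(t)>Y(t)$ almost surely, and (F2) applies.
\end{proof}

The last ingredient is needed only for the $J_1$ topology. Its proof is in Section~\ref{Sec:appendix}.

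\begin{prop}[Separation of the knots]\label{Prop:knots}
Let $a<\alpha<\beta<b$, and let $\gamma_n$ be the length of the shortest interval into which the knots of $\hat f_n$ divide $[\alpha,\beta]$. Then $\lim_{h\downarrow0}\limsup_{n}P(\gamma_n\le h)=0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
By Donsker's theorem and Skorokhod's representation theorem, we may assume that $X_n\to X$ uniformly, almost surely. Then $\hat F_n\to F_0$ uniformly, by (\ref{Eq:marshall}).

If some neighborhood of $b$ were free of knots for infinitely many $n$, then $F_0$ would be a limit of quadratics on it. This would contradict the maximality of $(a,b)$. So there are $b_n\in\mathcal S_n$ with $b_n\to b$. In the same way there are $a_n\in\mathcal S_n$ with $a_n\to a$, where we take $a_n=0$ if $a=0$.

Since $\hat F_n$ fits $\FF_n$ on $[a_n,b_n]$, Lemma~\ref{Lem:local} shows that $G_n\to H'$ locally uniformly on $(a,b)$. By Lemmas~\ref{Lem:convex}(ii) and \ref{Lem:fixed}, almost surely $G_n'\to H^{(2)}$ locally uniformly, and for each fixed $t$, almost surely $G_n''(t)\to H^{(3)}(t)$. This proves the convergence in $\mathcal C$, the convergence at $x_0$, and the joint convergence of all finite-dimensional distributions.

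It remains to check that $G_n''$ is tight in $\mathcal D[\alpha,\beta]$, where $[\alpha,\beta]=[a+\delta,b-\delta]$. By Theorem 13.2 of Billingsley (1999), it suffices that $\|G_n''\|_{[\alpha,\beta]}=O_p(1)$ and that the Skorokhod modulus satisfies $\lim_{h\downarrow0}\limsup_nP(w'(G_n'',h)>0)=0$. The first condition is Theorem~\ref{Thm:rate}. Since $G_n''$ is constant between knots, $w'(G_n'',h)=0$ when $\gamma_n>h$. So the second condition follows from Proposition~\ref{Prop:knots}.
\end{proof}

\section{Estimation of a regression function}
\label{Sec:regress}

The same tools apply to regression. Let $Y_{n,i}=r_0(t_{n,i})+\epsilon_{n,i}$ with $t_{n,i}=i/(n+1)$, where $r_0$ is convex on $[0,1]$ and the errors are independent and identically distributed with mean $0$ and variance $\sigma_0^2<\infty$. Put $\RR_n(t)=n^{-1}\sum_{t_{n,i}\le t}Y_{n,i}$. Following Balabdaoui and Rufibach (2008), let $\hat r_n$ minimize $\frac12\int_0^1r^2-\int r\,d\RR_n$ over continuous convex functions $r$ on $[0,1]$.

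Let $(a,b)\subseteq(0,1)$ be a maximal open interval on which $r_0$ is linear. Let $\tilde H$ be given by Theorem~\ref{Thm:limit} for a standard Brownian motion $W$ on $[0,1]$.

\begin{thm}[Rate and asymptotic distribution]\label{Thm:regress}
On every compact interval $I\subset(a,b)$, both $\|\hat r_n-r_0\|_I$ and $\|\hat r_n'-r_0'\|_I$ are $O_p(n^{-1/2})$, and
\[
\sqrt n\begin{pmatrix}\hat r_n(x)-r_0(x)\\ \hat r_n'(x)-r_0'(x)\end{pmatrix}
\Rightarrow\sigma_0\begin{pmatrix}(b-a)^{-1/2}\,\tilde H^{(2)}\big(\frac{x-a}{b-a}\big)\\[2pt] (b-a)^{-3/2}\,\tilde H^{(3)}\big(\frac{x-a}{b-a}\big)\end{pmatrix}.
\]
The convergence holds at each fixed $x$. It also holds for the processes on $I$, with the uniform topology in the first coordinate and the $M_1$ topology in the second.
\end{thm}

\begin{proof}
Let $\hat R_n$ and $R_0$ be the primitives of $\hat r_n$ and $r_0$ that vanish at $0$, and put $u_n(t)=\int_0^t(\hat R_n-\RR_n)$. Perturbing $\hat r_n$ by $(t-\cdot)_+$ gives $u_n(t)\ge0$. Perturbing it by linear functions gives $u_n(1)=0$ and $\hat R_n(1)=\RR_n(1)$. Perturbing it by $-\int_{[p,q]}(t-\cdot)_+\,d\hat r_n'(t)$ gives $\int_{[p,q]}u_n\,d\hat r_n'\le0$ for $0<p<q<1$. Hence $\hat R_n$ fits $\RR_n$ on $[0,1]$, and the rate follows as in Section~\ref{Sec:rate}.

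By Donsker's theorem and the bounded variation of $r_0$, we may assume that $\sqrt n(\RR_n-R_0)\to\sigma_0W$ uniformly. As before, $u_n$ has zeros $a_n\to a$ and $b_n\to b$. At an interior zero $t$ of $u_n$, the value $\hat R_n(t)$ lies between $\RR_n(t-)$ and $\RR_n(t)$. So $\hat R_n$ fits $\RR_n$ on $[a_n,b_n]$ once the values of $\RR_n$ at $a_n$ and $b_n$ are changed by at most one jump, which is $o(n^{-1/2})$.

Lemmas~\ref{Lem:local}, \ref{Lem:convex} and \ref{Lem:fixed} now apply, the last with $W$ in place of $X$. For monotone functions, convergence on a dense set containing the endpoints implies $M_1$ convergence (Whitt, 2002, Corollary 12.5.1). Finally, fitting commutes with the addition of constants and with rescaling of either axis, so Brownian scaling gives the stated form of the limit.
\end{proof}

The powers of $b-a$ are one lower than those printed in Theorem 3.5 of Chen and Wellner (2016). We do not claim $J_1$ convergence of $\hat r_n'$, because the argument of the appendix needs observations that have a density.

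\section{Appendix: separation of the knots}
\label{Sec:appendix}

The idea is to move the observations inside a knot-free interval. Two close knots to the right of that interval can occur only when the sample mean lies in a small set. We write $|\cdot|$ for Lebesgue measure.

\begin{lem}\label{Lem:move}
Let two samples differ only in the positions of the observations inside a compact interval $J\subset(0,\infty)$, and let $\theta$ be the mean of the second minus the mean of the first. Suppose that their LSEs $f_1$ and $f_2$ have no knot in $J$. Let $\rho$ be the last knot of $f_1$ before $J$, or $0$ if there is none. Let $\sigma<\tau$ be the first two knots of $f_1$ after $J$, and let $m$ be the jump of $f_1'$ at $\sigma$. If the first knot $\sigma'$ of $f_2$ after $J$ satisfies $\sigma'<\tau$, then
\[
\theta\le\tfrac12m(\tau-\sigma)(\tau-\rho)^2 .
\]
\end{lem}

\begin{proof}
Assume that $\theta>0$. Define the cubic spline $D$ by $D''=f_1-f_2$ and $D(0)=D'(0)=0$. The difference $u_1-u_2$ of the two slacks equals $D$ to the left of $J$ and $D-\theta$ to the right of $J$. By (\ref{Eq:char}), this difference is non-positive at knots of $f_1$, non-negative at knots of $f_2$, and zero far to the right. In particular, $D(\rho)\le0$ and $D(\sigma')\ge\theta\ge D(\tau)$.

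Choose $y\in[\sigma',\tau]$ with $D(y)=\theta$ and $D'(y)\le0$. Integration by parts gives
\[
\int_y^\infty(D'')^2=-D'(y)D''(y)+\int_{(y,\infty)}(D-\theta)\,d(f_1'-f_2')\le-D'(y)D''(y).
\]
If $D''(y)<0$, the left side is positive and the right side is not. So $D''(y)\ge0$.

Let $x=\inf\{t\ge\rho:D(t)>0\}$, so that $x<\sigma'$ and $D(x)=0$. Then $D\le0$ at all knots of $f_1$ in $(0,x)$. All knots of $f_2$ in $(0,x)$ lie to the left of $J$, so $D\ge0$ at those. Therefore
\[
0\le\int_0^x(D'')^2=D'(x)D''(x)+\int_{(0,x)}D\,d(f_1'-f_2')\le D'(x)D''(x).
\]
Since $D$ takes positive values arbitrarily close to the right of $x$, the inequality $D''(x)<0$ would force $D'(x)>0$ and contradict the display. So $D''(x)\ge0$.

The function $D''-m(\cdot-\sigma)_+$ is concave on $[\rho,\tau]$, and is at least $-m(\tau-\sigma)$ at $x$ and at $y$. Hence $D''\ge-m(\tau-\sigma)$ on $[x,y]$. Taylor's formula at $y$ now gives $0=D(x)\ge\theta-\frac12m(\tau-\sigma)(y-x)^2$, and $y-x\le\tau-\rho$.
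\end{proof}

We also use Theorem 1 of Bobkov and Chistyakov (2014): a sum of $N$ independent real random variables, each with density at most $L$, has density at most $L\sqrt{e/N}$.

\begin{proof}[Proof of Proposition~\ref{Prop:knots}]
Fix $\eta\in(0,b-\beta)$, constants $K,\epsilon>0$, and $h\in(0,\beta-\alpha)$. Let $E$ be the event that $|G_n'|$ and both one-sided values of $|G_n''|$ are at most $K$ on $[\alpha,\beta+\eta]$, and that $|X_n(s)-X_n(t)|\le\epsilon$ whenever $|s-t|\le h$. Define the random set
\[
U=\big\{t\in[\alpha,\beta]:A_{X_n}(t,s)\le Ks^2+2\epsilon s\ \text{ for all }s\in[0,\eta]\big\}.
\]
By (\ref{Eq:char}) and (\ref{Eq:touch}), on $E$ the set $U$ contains every point of $[\alpha,\beta]$ within $h$ of a knot in $[\alpha,\beta]$.

For fixed $t$, the portmanteau theorem bounds $\limsup_nP(t\in U)$ by the probability of the same event for $X$. By Lemma~\ref{Lem:fixed}, that probability tends to $0$ as $\epsilon\downarrow0$. With Fubini's theorem and Fatou's lemma, we get
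\begin{equation}\label{Eq:small}
\lim_{\epsilon\downarrow0}\limsup_n\big\{P(\alpha\in U)+P(\beta\in U)+\EE|U|\big\}=0 .
\end{equation}

\emph{Step 1: finding a knot-free interval.} For a closed dyadic interval $J\subset(0,\beta)$, let $B_J$ be the event that $J$ contains no knot of $\hat f_n$ and that, in the notation of Lemma~\ref{Lem:move},
\[
\tau-\rho\le8|J|,\qquad(\sigma,\tau)\subseteq U,\qquad m\le2K/\sqrt n .
\]
Suppose that $E$ occurs, $\alpha,\beta\notin U$ and $\gamma_n\le h$. Then no knot in $[\alpha,\beta]$ is within $h$ of $\alpha$ or $\beta$. So there is a leftmost pair of consecutive knots $\sigma<\tau$ in $[\alpha,\beta]$ with $\tau-\sigma\le h$. The preceding point $\rho$ of $\mathcal S_n$ has $\sigma-\rho>h$. A longest closed dyadic interval $J\subset(\rho,\sigma)$ satisfies $4|J|\ge\sigma-\rho$. Thus $B_J$ occurs for one of the finitely many $J$ with $|J|>h/4$.

\emph{Step 2: bounding $P(B_J)$.} Condition on which observations fall in $J$ and on the values of all the others. This fixes $X_n$ to the right of $J$. It therefore fixes the set $V_J$ of points of $U$ that lie to the right of $J$ and within $8|J|$ of it. Let $S=n^{-1/2}\sum_i\xi_i$, and let $\Theta$ be the set of values of $S$ that are compatible with the conditioning and with $B_J$.

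For each $s\in\Theta$ choose one such sample, and let $(\sigma_s,\tau_s)\subseteq V_J$ be its interval $(\sigma,\tau)$. Put
\[
T_s=\big[s,\ s+64K|J|^2(\tau_s-\sigma_s)\big].
\]
If $s<s'$ and $(\sigma_s,\tau_s)$ meets $(\sigma_{s'},\tau_{s'})$, then $s'\in T_s$ by Lemma~\ref{Lem:move}. So disjoint intervals $T_s$ come from disjoint subintervals of $V_J$. By Vitali's covering lemma, there are countably many disjoint intervals $T_s$ whose fivefold enlargements cover $\Theta$. Hence $\Theta$ has outer measure at most $320K|J|^2|V_J|$.

A convex density is non-increasing. So the $N$ observations in $J$ are conditionally independent with density at most $f_0(0)/(f_0(\beta)|J|)$. With probability tending to one, $N\ge nf_0(\beta)|J|/2$. In that case the bound of Bobkov and Chistyakov shows that the conditional density of $S$ is at most $C|J|^{-3/2}$. Here and below, $C$ denotes constants that depend only on $f_0$ and $\beta$. Therefore
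\[
P(B_J)\le CK|J|^{1/2}\,\EE|V_J|+o(1).
\]

\emph{Step 3: summing over $J$.} Among the dyadic intervals $J$ of one length, each point of $U$ belongs to at most eight of the sets $V_J$. The square roots of the dyadic lengths below $\beta$ have a finite sum. Steps 1 and 2 thus give
\[
\limsup_nP(\gamma_n\le h)\le\limsup_n\big\{P(E^c)+P(\alpha\in U)+P(\beta\in U)+CK\,\EE|U|\big\}.
\]
Let $h\downarrow0$, then $\epsilon\downarrow0$, and then $K\to\infty$. The term $P(E^c)$ vanishes by the asymptotic equicontinuity of $X_n$ and Theorem~\ref{Thm:rate}. The other terms do not depend on $h$, and they vanish by (\ref{Eq:small}).
\end{proof}

\end{document}
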